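\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}^{*}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tc}{\tilde c}

\begin{document}
\title[Consistency of the KdV regime over random topography]
{A short consistency proof for the KdV regime of water waves
over random topography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in corrected form, of the consistency theorem of
de Bouard, Craig, D\'{\i}az-Espinosa, Guyenne and Sulem for long water waves
over a rapidly varying random bottom $\beta$. The proof rests on two transport
identities and one averaging lemma. It needs ergodicity in place of mixing, and
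gives almost sure limits in place of limits in law. It confirms their adjustment
of the wavespeed, but shows that their growth coefficient $b$ depends on the
regularization of the characteristics. For a family of regularizations, indexed
by $\kappa$ and equivalent at the order they retain, we find
$b=(16\kappa-1)c_1\E((\partial_x\beta)^3)/(64h^3)$. Their stated value, with the
factor $-7$, is obtained for $\kappa=-3/8$. Their own regularization is
$\kappa=0$, and gives the factor $-1$.
\end{abstract}
\maketitle

\section{Introduction}

A long surface wave that crosses a rough sea bed is slowed down, shifted in
phase and partly reflected. Rosales \& Papanicolaou (1983) \cite{RP83} studied
this homogenization problem in the Korteweg--de Vries (KdV) regime, and Craig,
Guyenne, Nicholls \& Sulem (2005) \cite{CGNS05} treated periodic bottoms by
Hamiltonian perturbation theory. For a bottom given by a stationary mixing
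process $\beta$, de Bouard, Craig, D\'{\i}az-Espinosa, Guyenne \& Sulem (2008)
\cite{dB08} derived a coupled system for a right-moving wave $r$ and a small
scattered wave $s$. They reduced it to a KdV equation with a random wavespeed
and a forced transport equation. Their main theorem \cite[Theorem 5.7]{dB08}
asserts that the reduction is consistent when its two free constants, a
wavespeed adjustment and a growth rate, are
\begin{align}
 a_{KdV}&=\frac{a_\beta}{2h}+\frac{\E(\beta^2)}{4h^2}
   +\frac{3c_1}{8h^2\sqrt{gh}}\,\E(\beta'^2), \label{aKdV}\\
 b&=-\frac{7c_1}{64h^3}\,\E(\beta'^3). \label{bprinted}
\end{align}
Here $\beta'=\partial_x\beta$, and the other constants are recalled in
Section~\ref{sec:ham}.

The proof in \cite{dB08} inserts expansions of $r$ and $s$ into each neglected
term. This produces many oscillatory integrals in which $\beta$ is evaluated at
two or three different points, and these are estimated through Donsker's
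invariance principle. Our approach is to work with the transport equations that
$r$ and $s$ satisfy. These equations express space derivatives through time
derivatives. Since the bottom does not depend on time, the time derivatives pass
to the test function at no cost. What remains involves the bottom at a single
point, and is averaged by the ergodic theorem. No invariance principle, mixing
rate or estimate of multiple integrals is needed.

The calculation confirms \eqref{aKdV}, but \eqref{bprinted} requires an
amendment. For the exact solution formulas of \cite{dB08}, the factor $-7$ must
be replaced by $-1$. Thus, read literally for those formulas, the theorem is
false when $\E(\beta'^3)\neq0$. We therefore prove it for a family of formulas
with a parameter $\kappa$. All of them solve the effective system of \cite{dB08}
to the same accuracy, and all have the expansion used there. The choice
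$\kappa=-3/8$ gives consistency with exactly the constants
\eqref{aKdV}--\eqref{bprinted}, and $\kappa=0$ gives the corrected statement for
the original formulas. As in \cite{dB08}, consistency is a statement about
residuals in a model system, tested on times of order one. It is not an
approximation theorem for the Euler equations.

The random bottom problem was revisited by Craig, Guyenne \& Sulem (2009)
\cite{CGS09} and Craig \& Sulem (2010) \cite{CS10}. Our comparisons of formulas
and numbering are made only with the arXiv version of \cite{dB08}. In the
shallow water regime, consistency with the Euler equations is due to Craig,
Lannes \& Sulem (2012) \cite{CLS12} for periodic bottoms, and was extended to
other topographies by Gloria \& Lee (2026) \cite{GL26}. McGinnis \& Wright
(2023) \cite{MW23} proved an almost sure KdV approximation for certain random
lattices. Our tools are classical. The averaging lemma is an elementary case of
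the compensated compactness of Murat \cite{M78} and Tartar \cite{T79}, proved
with a sublinear corrector as in Papanicolaou \& Varadhan \cite{PV81}.
Integrating first in time is a familiar device in homogenization; see
\cite{BLP78}. The solution formulas come from \cite{dB08}, as do the ideas of
writing oscillating factors as derivatives and of trading a space derivative for
a time derivative in individual integrals. No lemma of that paper is used.

Section~\ref{sec:ham} recalls the coupled system. Section~\ref{sec:hom} contains
the averaging lemma and the characteristic coordinates. The theorem is stated
and proved in Section~\ref{sec:kdv}, and Section~\ref{sec:rem} locates the
discrepancy in $b$.

\section{Hamiltonian formulation}\label{sec:ham}

The fluid lies above the bottom $y=-h+\eps\beta(x)$, gravity is $g$, and
$X=\eps x$ is the long spatial scale. In formulas written in $X$, the symbols
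$\beta$ and $\beta'$ stand for $\beta(X/\eps)$ and $(\partial_x\beta)(X/\eps)$,
so that $\partial_X\beta=\beta'/\eps$. Subscripts $X,Y,t,\tau$ denote
derivatives. Set
\[
 c=\sqrt{gh},\qquad h_\eps=h-\eps\beta-\eps^2a_\beta,\qquad
 \mu=\frac{\partial_Xh_\eps}{4h_\eps}=-\frac{\beta'}{4h_\eps}.
\]
The constants are $a_\beta=\E(\beta D\tanh(hD)\beta)$ with $D=-i\partial_x$,
$c_1=\frac{h^3}{3}(g/4h)^{1/2}$ and $c_2=\frac12(g/4h)^{1/4}$. Their values play
no role in the proof.

A formal expansion of Zakharov's Hamiltonian \cite{Z68} leads in
\cite[Section 5.1]{dB08} to
\[
 H=\frac{\eps^3}{2}\int\Big(\sqrt{gh_\eps}\,(r^2+s^2)-c_1\eps^2w_X^2
   +c_2\eps^2(r^3-r^2s-rs^2+s^3)\Big)dX,\qquad w=r-s,
\]
and to the equations of motion
\begin{equation}\label{full}
 r_t=-F_X+\mu G,\qquad s_t=G_X-\mu F,
\end{equation}
where
\begin{align*}
 F&=\sqrt{gh_\eps}\,r+\eps^2(c_1w_{XX}+N_1), &
 N_1&=\tfrac{c_2}{2}(3r^2-2rs-s^2),\\
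 G&=\sqrt{gh_\eps}\,s+\eps^2(-c_1w_{XX}+N_2), &
 N_2&=\tfrac{c_2}{2}(-r^2-2rs+3s^2).
\end{align*}
The scattered wave is rescaled by $s=\eps^{3/2}s_1$. System \eqref{full} is the
one to which the consistency theorem refers, and it is our starting point.

\section{Homogenization and scale separation}\label{sec:hom}

\subsection{Stationary ergodic processes}

We assume that $\beta$ is stationary and ergodic, has mean zero, and is almost
surely bounded in $C^1(\R)$. The mixing hypothesis of \cite{dB08} implies
ergodicity. The $C^1$ norm is translation invariant, hence almost surely
constant, so every polynomial $f$ in $\beta$ and $\beta'$ is a bounded
stationary process. Birkhoff's ergodic theorem states that, almost surely,
\begin{equation}\label{birkhoff}
 \frac1L\int_0^Lf(x)\,dx\longrightarrow\E(f)\qquad\text{as }L\to\pm\infty .
\end{equation}
We fix a bounded realization for which \eqref{birkhoff} holds for every
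monomial, and hence for every $f$. The rest of the argument is deterministic.
Since $\beta^j\beta'$ is the derivative of a bounded function,
\begin{equation}\label{zero}
 \E(\beta^j\beta')=0,\qquad j=0,1,2,\dots
\end{equation}

\subsection{Scale separation}

Test functions $\varphi(X,t)$ are Schwartz functions that vanish for large
$|t|$. We write $v\wto v_0$ if
$\langle v,\varphi\rangle\to\langle v_0,\varphi\rangle$ as $\eps\to0$ for every
$\varphi$. Such limits may be differentiated. A \emph{profile} is a smooth
function of $(X,t)$, independent of $\eps$, that is bounded with all its
derivatives. We use two notions of size.
\begin{itemize}
\item $v=\Oh(\eps^k)$ means that $v$ is continuous and that, on each strip
$|t|\le T$, we have $|v|\le C_T\eps^k$ for small $\eps$.
\item $v=\Os(\eps^k)$ means that $v=\sum_{j=0}^J\partial_t^jv_j$ with
$v_j=\Oh(\eps^k)$ and $J$ independent of $\eps$.
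\end{itemize}
The class $\Os(\eps^k)$ is preserved by $\partial_t$. It is also preserved by
multiplication by any $\Oh(1)$ function of $X$ alone, because such a function
commutes with $\partial_t$. Moving the time derivatives to $\varphi$ shows that
$\Os(\eps)\wto0$.

\begin{Lemma}\label{avg}
Let $f$ be a polynomial in $\beta$ and $\beta'$, evaluated at $X/\eps$. Let $v$
be a family of $C^1$ functions with $v=\Oh(1)$ and $v_X=\Os(1)$.

{\rm(a)} We have $(f-\E f)\,v\wto0$. In particular, for any profile $v_0$,
\[
 f\cdot\big(v_0+\Os(\eps)\big)\wto\E(f)\,v_0 .
\]

{\rm(b)} If $v_X=v_1+\beta'v_2+\Os(\eps)$ with profiles $v_1,v_2$, then
$v\,\partial_Xf\wto-\E(f\beta')\,v_2$.
\end{Lemma}

\begin{proof}
Put $V(X)=\int v\varphi\,dt$ and $I_\eps(X)=\eps\int_0^{X/\eps}(f-\E f)\,dx$.
Moving time derivatives to $\varphi$ gives $|V|+|V_X|\le C(1+|X|)^{-3}$,
uniformly in $\eps$. Also $|I_\eps|\le C|X|$, and $I_\eps\to0$ pointwise by
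\eqref{birkhoff}. By dominated convergence,
\[
 \langle(f-\E f)v,\varphi\rangle=-\int I_\eps V_X\,dX\longrightarrow0 ,
\]
which proves (a). For (b), write
\[
 v\,\partial_Xf=\partial_X\big((f-\E f)v\big)-(f-\E f)v_X ,
\]
and apply (a) to both terms, using $\E(\beta')=0$.
\end{proof}

\subsection{Random characteristic coordinates}

Given real numbers $a$ and $\kappa$, define
\begin{equation}\label{speeds}
 c_\eps(X)=c\Big(1-\frac{\eps\beta}{2h}-\eps^2a\Big),\qquad
 \tc(X)=c_\eps(X)-\frac{\kappa c\,\eps^2}{h^2}\big(\beta^2-\E(\beta^2)\big).
\end{equation}
The wavespeed of the effective equation is $c_\eps$, and we draw the
characteristics with speed $\tc$. The two differ by $o(\eps^2)$ as
distributions, and \cite{dB08} takes $\kappa=0$. We have $\tc=c+\Oh(\eps)$ and
\begin{equation}\label{ell}
 \tc_X=-\ell\beta'\tc,\qquad
 \ell:=\frac{c}{2h\tc}\Big(1+\frac{4\kappa\eps\beta}{h}\Big).
\end{equation}
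Differentiating the formula for $\ell$ gives
\begin{equation}\label{ellX}
 \ell=\frac1{2h}+\Oh(\eps),\qquad
 \ell_X=\frac{1+8\kappa}{4h^2}\,\beta'+\Oh(\eps).
\end{equation}
The initial point $Y(X,t)$ of the characteristic through $(X,t)$ is defined by
$\int_Y^Xd\theta/\tc(\theta)=t$. Thus $Y_t=-\tc(Y)$ and $Y_X=\tc(Y)/\tc(X)$. It
follows that $Y$ is $C^2$ and
\begin{equation}\label{Y}
 Y=X-ct+\Oh(\eps),\qquad Y_X=1+\Oh(\eps),\qquad Y_{XX}=\Oh(1).
\end{equation}

\section{The KdV regime}\label{sec:kdv}

\subsection{Solution procedure}

The effective system of \cite{dB08}, with free parameters $a$ and $b$, is
\begin{align}
 r_t&=-\partial_X\Big[c_\eps r+\eps^2\big(c_1r_{XX}+\tfrac32c_2r^2\big)\Big]
      +\eps^2br, \label{effr}\\
 \partial_ts_1&=c\,\partial_Xs_1+\frac{c}{4h}\,\eps^{-3/2}\beta'r. \label{effs}
\end{align}
Let $q(Y,\tau)$ be a smooth solution of
\begin{equation}\label{kdv}
 q_\tau+c_1q_{YYY}+3c_2qq_Y=bq,\qquad q(\cdot,0)=r^0,
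\end{equation}
bounded with its derivatives for $|\tau|\le\tau_0$. Let $s_1^0$ be smooth and
bounded. Following \cite[Section 5.2]{dB08}, set
\begin{align}
 r(X,t)&=q(Y,\eps^2t)\,Y_X, \label{rsol}\\
 s(X,t)&=\eps^{3/2}s_1^0(X+ct)+\frac1{4h}\int_X^{X+ct}
   \beta'\Big(\frac\theta\eps\Big)\,
   r\Big(\theta,t+\frac{X-\theta}{c}\Big)d\theta. \label{ssol}
\end{align}
These are $C^1$ functions, defined on any given strip once $\eps$ is small.

For every $\kappa$, the function $r$ has the expansion on which \cite{dB08} is
based. Indeed, the definition of $Y$ gives
$Y=X-ct+\frac{\eps}{2h}\int_{X-ct}^X\beta(\theta/\eps)\,d\theta+\Oh(\eps^2)$.
Since $r=\partial_X\int_0^Yq(y,\eps^2t)\,dy$, Taylor's formula yields
\begin{equation}\label{expansion}
 r=q(X-ct,\eps^2t)+\partial_X\Big[q(X-ct,\eps^2t)\,\frac{\eps}{2h}
   \int_{X-ct}^X\beta\Big(\frac\theta\eps\Big)d\theta+\Oh(\eps^2)\Big].
\end{equation}

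We shall not need \eqref{expansion}. We use instead the two exact identities
\begin{equation}\label{transport}
 r_t+(\tc r)_X=\eps^2\rho,\qquad s_t-cs_X=\frac{c}{4h}\beta'r,
 \qquad\text{where }\rho:=q_\tau(Y,\eps^2t)\,Y_X .
\end{equation}
The first follows from \eqref{rsol} and $\tc r=-q(Y,\eps^2t)Y_t$, and the second
by differentiating \eqref{ssol}. Solved for the space derivatives, they read
\begin{equation}\label{key}
 r_X=\ell\beta'r-\frac{r_t-\eps^2\rho}{\tc},\qquad
 s_X=-\frac{\beta'r}{4h}+\frac{s_t}{c}.
\end{equation}

\subsection{Consistency of the effective system}

Substitute \eqref{rsol}--\eqref{ssol} into \eqref{full}, and denote the
residuals by
\[
 R_r=r_t+F_X-\mu G,\qquad R_s=s_t-G_X+\mu F .
\]
The criterion of \cite[Section 5.3]{dB08} is that the equation for $r$ hold up
to $o(\eps^2)$ and the equation for $s_1$ up to $o(1)$, as distributions.
Accordingly, we call $(r,s)$ \emph{consistent} if $\eps^{-2}R_r\wto0$ and
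$\eps^{-3/2}R_s\wto0$. Only convergence in law is required in \cite{dB08}, and
this follows from convergence for almost every realization.

Two conventions deserve comment. First, if $\beta\in C^2$ then $\mu w_{XX}$ is
an ordinary product of functions. If $\beta$ is only $C^1$, we interpret
$\beta'\partial_X\beta'$ as $\frac12\partial_X(\beta'^2)$, so that
\eqref{product} below defines the product. No bound on $\beta''$ is used in
either case. Second, test functions are cut off in time because
$\|q(\cdot,\tau)\|_{L^2}=e^{b\tau}\|r^0\|_{L^2}$, so $r$ need not be tempered.
If $q$ is global and its derivatives grow at most polynomially in $\tau$, the
same proof allows all Schwartz functions, with $C_T$ a polynomial in $T$.

The limits are expressed through the profile
\[
 p(X,t)=r^0(X-ct),\qquad\text{which satisfies } p_t=-cp_X .
\]
The following three lemmas are proved in Section~\ref{sec:proofs}.

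\begin{Lemma}\label{size}
We have $\rho=bp-c_1p_{XXX}-3c_2pp_X+\Oh(\eps)$, $\rho_X=\Oh(1)$, and
\begin{align*}
 r&=p+\Oh(\eps), & r_X&=p_X+\frac{\beta'}{2h}\,p+\Os(\eps),\\
 s&=\Oh(\eps), & s_X&=-\frac{\beta'}{4h}\,p+\Os(\eps).
\end{align*}
\end{Lemma}

\begin{Lemma}\label{scatter}
We have $\eps^{-1}\beta\beta'r\wto0$, and the scattering term satisfies
\[
 \eps^{-2}\mu\sqrt{gh_\eps}\,s\wto\frac{c}{8h^2}\,\E(\beta^2)\,p_X .
\]
\end{Lemma}

\begin{Lemma}\label{disp}
The dispersive coupling term satisfies
\[
 \frac{\beta'}{h_\eps}\,w_{XX}\wto\frac{3}{2h^2}\,\E(\beta'^2)\,p_X
   +\frac{16\kappa-1}{16h^3}\,\E(\beta'^3)\,p .
\]
\end{Lemma}

\begin{Thm}\label{main}
Let $\beta$ be stationary, ergodic, of mean zero and almost surely bounded in
$C^1$. Let $a,b,\kappa\in\R$, let $(r,s)$ be given by
\eqref{rsol}--\eqref{ssol}, let $a_{KdV}$ be given by \eqref{aKdV}, and put
\[
 b_\kappa=\frac{(16\kappa-1)\,c_1}{64h^3}\,\E(\beta'^3).
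\]
The following hold for almost every realization.

{\rm(i)} The pair $(r,s_1)$ satisfies \eqref{effs} exactly, and satisfies
\eqref{effr} up to $o(\eps^2)$ as a distribution.

{\rm(ii)} For each test function, $\langle R_s,\varphi\rangle=O(\eps^2)$, and
\begin{equation}\label{limit}
 \eps^{-2}R_r\wto c\,(a-a_{KdV})\,p_X+(b-b_\kappa)\,p .
\end{equation}

{\rm(iii)} The pair $(r,s)$ is consistent if $a=a_{KdV}$ and $b=b_\kappa$. If
$r^0$ is not constant, no other choice of $a$ and $b$ is consistent.
\end{Thm}

For $\kappa=-3/8$, the constants selected by (iii) are
\eqref{aKdV}--\eqref{bprinted}. For $\kappa=0$, they are \eqref{aKdV} and
$b_0=-c_1\E(\beta'^3)/(64h^3)$. If the law of $\beta$ is invariant under
$x\mapsto-x$, then $\E(\beta'^3)=0$, and \eqref{bprinted} holds with $b=0$ for
every $\kappa$.

\begin{proof}
(i) Equation \eqref{effs} is the second identity in \eqref{transport}. By the
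first identity, the residual of \eqref{effr} is $\eps^2$ times
\[
 \Big[\rho+c_1r_{XXX}+\tfrac32c_2(r^2)_X-br\Big]
 +\frac{\kappa c}{h^2}\,\partial_X\Big[\big(\beta^2-\E(\beta^2)\big)r\Big].
\]
Both brackets tend weakly to zero, by Lemmas \ref{size} and \ref{avg}(a).

(ii) We use the expansion
\begin{equation}\label{gamma}
 \gamma:=\sqrt{gh_\eps}-c=-\frac{c\,\eps\beta}{2h}
   -c\,\eps^2\Big(\frac{a_\beta}{2h}+\frac{\beta^2}{8h^2}\Big)+\Oh(\eps^3).
\end{equation}
Eliminating $r_t$ by \eqref{transport} gives
\begin{align*}
 \eps^{-2}R_r={}&\big[\rho+\partial_X(c_1w_{XX}+N_1)\big]-\mu N_2
   +\partial_X\Big[\frac{\sqrt{gh_\eps}-\tc}{\eps^2}\,r\Big]\\
  &-\eps^{-2}\mu\sqrt{gh_\eps}\,s-\frac{c_1\beta'}{4h_\eps}\,w_{XX}.
\end{align*}
By Lemma~\ref{size}, $w=p+\Oh(\eps)$ and $N_1=\frac32c_2p^2+\Oh(\eps)$, so the
first bracket tends to $bp$. Next,
$\mu N_2=\frac{c_2}{8h}\beta'p^2+\Oh(\eps)\wto0$. By \eqref{speeds},
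\eqref{gamma} and Lemma~\ref{avg}(a), the third term tends to
\[
 c\Big(a-\frac{a_\beta}{2h}-\frac{\E(\beta^2)}{8h^2}\Big)p_X .
\]
By Lemmas \ref{scatter} and \ref{disp}, the last two terms together tend to
\[
 -\frac{c}{8h^2}\E(\beta^2)\,p_X-\frac{3c_1}{8h^2}\E(\beta'^2)\,p_X-b_\kappa p .
\]
The sum of these limits is \eqref{limit}.

For $R_s$, we eliminate $s_t$ by \eqref{transport} and use
$\mu\sqrt{gh_\eps}=-\frac{c\beta'}{4h}\big(1+\frac{\eps\beta}{2h}\big)
+\Oh(\eps^2)$. This gives
\[
 \eps^{-2}R_s=-\frac{c}{8h^2}\,\eps^{-1}\beta\beta'r+c_1\mu w_{XX}
   +\partial_X\big(c_1w_{XX}-N_2-\eps^{-2}\gamma s\big)+\Oh(1).
\]
The first two terms converge by Lemmas \ref{scatter} and \ref{disp}. The third
consists of derivatives of $\Oh(1)$ functions, since $\gamma$ and $s$ are
$\Oh(\eps)$. Hence $\eps^{-2}\langle R_s,\varphi\rangle$ is bounded.

(iii) This follows from (ii). A bounded nonconstant function is not an
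exponential, so $p$ and $p_X$ are linearly independent when $r^0$ is not
constant.
\end{proof}

\subsection{Proofs of the lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{size}]
The statements on $r$, $\rho$ and $\rho_X$ follow from \eqref{Y} and
\eqref{kdv}. Replacing $r$ by $p$ in \eqref{ssol} therefore gives
\[
 s=\frac1{4h}\int_X^{X+ct}\beta'\Big(\frac\theta\eps\Big)\,
   r^0(2\theta-X-ct)\,d\theta+\Oh(\eps).
\]
Since $\beta'(\theta/\eps)=\eps\,\partial_\theta[\beta(\theta/\eps)]$, one
integration by parts shows that $s=\Oh(\eps)$. Consequently
$r_t=-cp_X+\Os(\eps)$ and $s_t=\Os(\eps)$. Inserting these in \eqref{key} gives
the formulas for $r_X$ and $s_X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scatter}]
We have $\eps^{-1}\beta\beta'r=\frac12r\,\partial_X(\beta^2)$. This tends to
zero by Lemma~\ref{avg}(b), because $\E(\beta^2\beta')=0$. Next,
$\mu\sqrt{gh_\eps}=\frac12\gamma_X$, so \eqref{key} gives
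\begin{equation}\label{scat}
 \mu\sqrt{gh_\eps}\,s
 =\frac12\Big(\partial_X-\frac1c\,\partial_t\Big)(\gamma s)
  +\frac{\gamma\beta'r}{8h}.
\end{equation}
By \eqref{gamma}, \eqref{zero} and the limit just proved,
\[
 \eps^{-2}\gamma\beta'r=-\frac{c}{2h}\,\eps^{-1}\beta\beta'r
  -c\Big(\frac{a_\beta}{2h}+\frac{\beta^2}{8h^2}\Big)\beta'p+\Oh(\eps)\wto0 .
\]
To find the limit of $\eps^{-2}\gamma s$, put $v=\eps^{-1}s+\beta r/(4h)$. Then
$v=\Oh(1)$. By \eqref{key}, the terms $\beta'r/\eps$ cancel in $v_X$, leaving
\[
 v_X=\frac{s_t}{c\,\eps}+\frac{\beta r_X}{4h}=\Os(1).
\]
Lemma~\ref{avg}(a) gives $\beta v\wto0$, and hence
\[
 \eps^{-2}\gamma s=-\frac{c}{2h}\,\beta v+\frac{c}{8h^2}\,\beta^2p+\Oh(\eps)
 \wto\frac{c}{8h^2}\,\E(\beta^2)\,p .
\]
The lemma follows from \eqref{scat}, since
$\frac12(\partial_X-c^{-1}\partial_t)p=p_X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{disp}]
Subtracting the two identities in \eqref{key} gives $w_X=\beta'U+Z$, where
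\[
 U=\Big(\ell+\frac1{4h}\Big)r,\qquad
 Z=-\partial_t\Big(\frac r{\tc}+\frac sc\Big)+\frac{\eps^2\rho}{\tc}.
\]
Therefore
\begin{equation}\label{product}
 \frac{\beta'}{h_\eps}\,w_{XX}=\frac{U}{2h_\eps}\,\partial_X(\beta'^2)
   +\frac{\beta'^2}{h_\eps}\,U_X+\frac{\beta'}{h_\eps}\,Z_X .
\end{equation}
We differentiate using Lemma~\ref{size}, \eqref{ell}, \eqref{ellX} and
$\partial_X(1/h_\eps)=\beta'/h_\eps^2$. Up to errors $\Os(\eps)$,
\begin{align*}
 U&=\frac{3}{4h}\,p, &
 U_X&=\frac{3}{4h}\,p_X+\frac{5+16\kappa}{8h^2}\,\beta'p,\\
 \Big(\frac U{h_\eps}\Big)_X&=\frac{3}{4h^2}\,p_X
     +\frac{11+16\kappa}{8h^3}\,\beta'p, &
 \Big(\frac r{\tc}+\frac sc\Big)_X&=\frac1c\Big(p_X+\frac{3}{4h}\,\beta'p\Big).
\end{align*}
Applying $-\partial_t$ to the last relation and using $\rho_X=\Oh(1)$, we obtain
\[
 Z_X=p_{XX}+\frac3{4h}\,\beta'p_X+\Os(\eps).
\]
Now apply Lemma~\ref{avg}(b) to the first term of \eqref{product}, and
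Lemma~\ref{avg}(a) to the other two. The three limits are
\[
 -\frac{11+16\kappa}{16h^3}\E(\beta'^3)\,p,\qquad
 \frac{3}{4h^2}\E(\beta'^2)\,p_X+\frac{5+16\kappa}{8h^3}\E(\beta'^3)\,p,\qquad
 \frac{3}{4h^2}\E(\beta'^2)\,p_X .
\]
Their sum is the stated limit.
\end{proof}

\section{Remarks on the growth coefficient}\label{sec:rem}

The difference between $b_0$ and \eqref{bprinted} comes from two contributions
omitted in \cite[Section 5.4]{dB08}, in the terms called $C$ and $D$ there. We
describe them for $\kappa=0$ and a smooth bottom. This comparison is not part of
the proof above.

In $C=\frac{c_1}{4}\eps^2\beta'h_\eps^{-1}r_{XX}$, the remainder of order
$\eps^2$ in the expansion of $r$ is dropped before differentiation. Through the
factor $1/c_\eps(X)$ in $Y_X$, this remainder contains $\eps^2\beta^2p/(4h^2)$,
whose second derivative is of order one. Because
$\beta'(\beta^2)''=(\beta\beta'^2)'+\beta'^3$, it adds
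$4c_1\E(\beta'^3)/(64h^3)$ to $b$.

In $D$, the quantity $r_X+c^{-1}r_t$ is taken to be of order $\eps$. By
\eqref{key}, it equals $\beta'p/(2h)+\Os(\eps)$. It is multiplied there by
$c_1\eps^2\beta'^2/(16hh_\eps)$, and so adds $2c_1\E(\beta'^3)/(64h^3)$ to $b$.
The total, $-7+4+2=-1$, agrees with Theorem~\ref{main}.

The discrepancy does occur under the hypotheses of \cite{dB08}. Take a Poisson
process of unit intensity and keep the points $x_j$ that are at distance more
than $1$ from all the others; these have intensity $e^{-2}$. Attach independent,
identically distributed, bounded, centered marks $\zeta_j$ with
$\E(\zeta^3)\ne0$. Choose $\phi\in C_c^\infty(0,1)$ with $\int\phi\neq0$ and
$\int\phi'^3\ne0$, and set $\beta(x)=\sum_j\zeta_j\phi(x-x_j)$. This process is
smooth, bounded with its derivatives, and has a finite range of dependence. Its
covariance has integral $e^{-2}\E(\zeta^2)(\int\phi)^2>0$, and
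$\E(\beta'^3)=e^{-2}\E(\zeta^3)\int\phi'^3\neq0$.

For such a bottom, $b_\kappa$ takes every real value as $\kappa$ varies, while
\eqref{effr}, \eqref{effs} and \eqref{expansion} keep the same form. The
consistency criterion therefore determines $b$ only after the oscillating terms
of order $\eps^2$ in $r$ have been specified, and the sign of $b$ cannot by
itself indicate growth or damping of the waves. In particular, for every
admissible bottom the choice $\kappa=1/16$ is consistent with $b=0$, that is,
with the classical KdV equation in \eqref{kdv}.

\begin{thebibliography}{99}

\bibitem{BLP78}
Bensoussan, A., Lions, J.-L. and Papanicolaou, G.,
\textit{Asymptotic analysis for periodic structures},
North-Holland, Amsterdam, 1978.

\bibitem{dB08}
de Bouard, A., Craig, W., D\'{\i}az-Espinosa, O., Guyenne, P. and Sulem, C.,
\textit{Long wave expansions for water waves over random topography},
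Nonlinearity \textbf{21} (2008), 2143--2178; arXiv:0710.0389.

\bibitem{CGNS05}
Craig, W., Guyenne, P., Nicholls, D. and Sulem, C.,
\textit{Hamiltonian long-wave expansions for water waves over a rough bottom},
Proc. R. Soc. A \textbf{461} (2005), 839--873.

\bibitem{CGS09}
Craig, W., Guyenne, P. and Sulem, C.,
\textit{Water waves over a random bottom},
J. Fluid Mech. \textbf{640} (2009), 79--107.

\bibitem{CLS12}
Craig, W., Lannes, D. and Sulem, C.,
\textit{Water waves over a rough bottom in the shallow water regime},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{29} (2012), 233--259;
arXiv:1110.5155.

\bibitem{CS10}
Craig, W. and Sulem, C.,
\textit{Asymptotics of surface waves over random bathymetry},
Quart. Appl. Math. \textbf{68} (2010), 91--112.

\bibitem{GL26}
Gloria, A. and Lee, D.,
\textit{Consistency analysis for combined homogenization and shallow water
limit of water waves}, arXiv:2605.05869 (2026).

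\bibitem{MW23}
McGinnis, J. A. and Wright, J. D.,
\textit{Approximation of (some) random FPUT lattices by KdV equations},
arXiv:2308.06115 (2023).

\bibitem{M78}
Murat, F.,
\textit{Compacit\'e par compensation},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 489--507.

\bibitem{PV81}
Papanicolaou, G. and Varadhan, S. R. S.,
\textit{Boundary value problems with rapidly oscillating random coefficients},
Random Fields (Esztergom, 1979), North-Holland, 1981, 835--873.

\bibitem{RP83}
Rosales, R. and Papanicolaou, G.,
\textit{Gravity waves in a channel with a rough bottom},
Stud. Appl. Math. \textbf{68} (1983), 89--102.

\bibitem{T79}
Tartar, L.,
\textit{Compensated compactness and applications to partial differential
equations}, Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV,
Pitman, 1979, 136--212.

\bibitem{Z68}
Zakharov, V. E.,
\textit{Stability of periodic waves of finite amplitude on the surface of a
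deep fluid}, J. Appl. Mech. Tech. Phys. \textbf{9} (1968), 190--194.

\end{thebibliography}
\end{document}
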